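\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\CD}{{\sf CD}}
\renewcommand{\d}{{\mathrm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bishop-Gromov comparison without localization]{Bishop-Gromov comparison under integrable\\ Ricci lower bounds without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bishop-Gromov inequality of Caputo, Nobili and Rossi for essentially non-branching $\CD(k,N)$ spaces with integrable curvature deficit. It consists of a measure contraction inequality read off the definition of $\CD(k,N)$, an estimate for a scalar linear ODE, and Minkowski's inequality. The reference measure is never disintegrated, and no assumption on the center of the balls is needed. The same tools give Myers' diameter estimate with the optimal power of the deficit, and Cheng's eigenvalue comparison.
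\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many comparison theorems of Riemannian geometry survive, with an error term, when the part of the Ricci curvature below a given constant is only controlled in $L^p$, with $p$ larger than half the dimension. This theory goes back to Gallot \cite{Gallot}, Petersen and Wei \cite{PW}, Petersen and Sprouse \cite{PS} and Aubry \cite{Aubry}; see also \cite{ChenWei}.

The same questions make sense on metric measure spaces, thanks to Ketterer's extension \cite{Ket17} of the curvature-dimension condition \cite{Sturm,LV} to variable lower bounds. Volume comparison for balls and non-positive model curvature was considered in \cite{Ket21}. The general statement, together with versions of the theorems of Myers and Cheng, is due to Caputo, Nobili and Rossi \cite{CNR}. Both works disintegrate the reference measure along rays. The purpose of this note is to give a much shorter argument which avoids this step.

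\medskip

\noindent\textbf{Setting and main results}. Let $(\X,\sfd,\mm)$ be a $\CD(k,N)$ space, where $N\in(1,\infty)$ and $k\colon\X\to\R$ is \emph{admissible}, i.e.\ lower semicontinuous and locally bounded below. As in \cite{CNR}, the \emph{integral curvature deficit} of a Borel set $E$ is
\[
\rho_p^k(E,K)\coloneqq\int_E\big((K-k)^+\big)^p\,\d\mm,\qquad K\in\R,\quad p\ge1.
\]
A Borel set $T$ is \emph{star-shaped} at $x\in T$ if each of its points is joined to $x$ by some geodesic contained in $T$. The diameter $\pi_K\in(0,\infty]$ and the volume function $v_{K,N}$ of the model space, and the density $\theta_N$, are recalled in Section \ref{sec:prelim}. The main result is the following form of \cite[Thm.\ 1.1]{CNR}.

\begin{theorem}\label{thm:BG}
Let $K\in\R$, $N>1$ and $p\ge1$ with $p>N/2$, and let $C_{K,N,p}\colon(0,\pi_K)\to(0,\infty)$ be the explicit function \eqref{eq:C}. Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space with $k$ admissible, let $x\in\X$ be any point and let $T$ be star-shaped at $x$. Then, whenever $0<r\le R<\pi_K$,
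\begin{equation}\label{eq:BG}
\left(\frac{\mm(B_R(x)\cap T)}{v_{K,N}(R)}\right)^{\frac1{2p-1}}-\left(\frac{\mm(B_r(x)\cap T)}{v_{K,N}(r)}\right)^{\frac1{2p-1}}\le C_{K,N,p}(R)\,\rho_p^k(T,K)^{\frac1{2p-1}}.
\end{equation}
In particular,
\begin{equation}\label{eq:Bishop}
\mm(B_R(x))\le\Big(\big(N\omega_N\theta_N(x)\big)^{\frac1{2p-1}}+C_{K,N,p}(R)\,\rho_p^k(B_R(x),K)^{\frac1{2p-1}}\Big)^{2p-1}v_{K,N}(R).
\end{equation}
The function $C_{K,N,p}$ is non-decreasing, it is bounded when $K<0$, and
\begin{equation}\label{eq:C0}
C_{0,N,p}(R)=\left(\frac N{2p}\right)^{\frac1{2p-1}}\left(\frac{N-1}{(2p-1)(2p-N)}\right)^{\frac{p-1}{2p-1}}R^{\frac{2p-N}{2p-1}}.
\end{equation}
\end{theorem}

The statement in \cite{CNR} has the additional hypothesis $\mm(B_\varrho(x))=o(\varrho)$ as $\varrho\downarrow0$, which turns out to be unnecessary. Our constant is never larger than the one given there: for $K=0$ it is smaller by the first factor in \eqref{eq:C0}, and for $K\ne0$ see Remark \ref{rem:constant}.

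Two details of the formulation need a comment. First, the condition $p\ge1$ matters only if $N<2$. In \cite{CNR} it is part of the definition of the deficit, and it cannot be dropped (Remark \ref{rem:p}). Second, \cite[(1.3)]{CNR} has $\theta_N(x)$ in place of the first summand in \eqref{eq:Bishop}. This is a misprint: that version fails in the Euclidean plane, and the limit $r\downarrow0$ from which it is derived gives \eqref{eq:Bishop}.

\medskip

The method also shortens the proofs of the other two theorems of \cite{CNR}.

\begin{theorem}\label{thm:Myers}
Given $N\ge2$ and $p>N/2$, there is $C_{N,p}>0$ with the following property. Let $K>0$ and let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space with $k$ admissible and $\rho_p^k(\X,K)<\infty$. Then $\mm(\X)<\infty$. If in addition
\[
\eps\coloneqq\frac1K\left(\frac{\rho_p^k(\X,K)}{\mm(\X)}\right)^{\frac1p}\le\frac1{C_{N,p}},
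\]
then $\X$ is compact and ${\rm diam}(\X)\le\pi_K(1+C_{N,p}\,\eps)$.
\end{theorem}

On manifolds, an estimate of this type is due to Aubry \cite{Aubry}. The power $1/p$ is optimal, because the round $N$-sphere with Ricci curvature $k\equiv(1-\eps)K$ has diameter $\pi_K(1-\eps)^{-1/2}$. In \cite[Thm.\ 1.2]{CNR} the estimate is stated with the power $1/5$. That statement follows from Theorem \ref{thm:Myers} if $p\le5$, and it fails on these spheres if $p>5$.

\medskip

For $\alpha\in(1,\infty)$ and $\Omega\subset\X$ open, let $\lambda_\alpha(\Omega)$ be the infimum of $\int|Du|_\alpha^\alpha\,\d\mm/\int|u|^\alpha\,\d\mm$ over non-zero Lipschitz functions with bounded support in $\Omega$, where $|Du|_\alpha$ is the minimal weak upper gradient. Its model counterpart $\lambda_\alpha(K,N,R)$ is recalled in Section \ref{sec:Cheng}.

\begin{theorem}\label{thm:Cheng}
Given $K,N,p$ as in Theorem \ref{thm:BG}, $\alpha\in(1,\infty)$ and $R\in(0,\pi_K)$, there are $\eps,C>0$ with the following property. If $B=B_R(x)$ is a ball in an essentially non-branching $\CD(k,N)$ space with $k$ admissible, and $\rho_p^k(B,K)\le\eps\,\mm(B)$, then
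\[
\lambda_\alpha(B)\le\lambda_\alpha(K,N,R)+C\left(\frac{\rho_p^k(B,K)}{\mm(B)}\right)^{\frac1{2p-1}}.
\]
\end{theorem}

This is \cite[Thm.\ 1.3]{CNR}, without the hypothesis on $x$ and without the restriction $p\ge\alpha/2$. The Riemannian versions are in \cite{PS,SetoWei}.

\medskip

\noindent\textbf{The contraction method.} The proof of \eqref{eq:BG} in \cite{CNR} has three parts. The localization theorem of \cite{CM} is extended to variable bounds. A mean curvature estimate is proved, by mollification, for the nonsmooth densities on the rays. Finally, a differential inequality is established for the possibly discontinuous area of spheres. We need none of these.

Instead, we attach to almost every point $y$ the solution of the scalar Jacobi equation along the geodesic from $x$ to $y$. This function already appears in the definition of $\CD(k,N)$. For continuous $k$ it is of class $C^2$, and it vanishes at $x$ regardless of how $\mm$ behaves there. H\"older's inequality bounds its final value (Proposition \ref{prop:ODE}). We take the $L^{2p-1}$ norm of this bound with respect to $y$, and control the two resulting terms by a contraction inequality (Proposition \ref{prop:MCP}). Minkowski's inequality thus takes care of the concave power $1/(2p-1)$, which is described in \cite{CNR} as the obstacle to integrating a one-dimensional estimate.

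The ingredients have well-known antecedents. For constant $k$, Proposition \ref{prop:MCP} is the measure contraction property of Sturm \cite{Sturm} and Ohta \cite{Ohta}, and a variable version of this property is announced in \cite{Ket17}. Integrating it in time is how von Renesse \cite{vR} obtains the segment inequality of Cheeger and Colding \cite{CC}; we keep the Jacobian as a weight instead of bounding it from below. Proposition \ref{prop:ODE} is a variant of the one-dimensional estimates of \cite{Gallot,PW,PS,Aubry}, which were applied to distortion coefficients in \cite[Sec.\ 4]{Ket21}.

The only external results used for Theorem \ref{thm:BG} are those recalled in Section \ref{sec:prelim}, on which \cite{CNR} relies as well. The proof is complete at the end of Section \ref{sec:BG}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $(\X,\sfd)$ is complete and separable, and $\mm$ is a Borel measure which is finite on bounded sets and, as usual, has full support. We write $\sfd_x\coloneqq\sfd(x,\cdot)$. Geodesics $\gamma\in{\rm Geo}(\X)$ are minimizing and have constant speed on $[0,1]$. We denote by $\hat\gamma$ the arc-length parametrization, and we set $\e_t(\gamma)\coloneqq\gamma_t$ and
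\[
M_t(x,A)\coloneqq\{\gamma_t:\gamma\in{\rm Geo}(\X),\ \gamma_0=x,\ \gamma_1\in A\}.
\]
The density at $x$ is $\theta_N(x)\coloneqq\limsup_{r\downarrow0}\mm(B_r(x))/(\omega_Nr^N)$, with $\omega_N\coloneqq\pi^{N/2}/\Gamma(N/2+1)$. We abbreviate
\[
n\coloneqq N-1,\qquad q\coloneqq2p-1,\qquad\text{so that }q>n\text{ and }q\ge p\ge1.
\]
Let $\frs$ solve $\frs''+\frac Kn\frs=0$ with $\frs(0)=0$ and $\frs'(0)=1$. It is positive on $(0,\pi_K)$, where $\pi_K\coloneqq\pi\sqrt{n/K^+}$. On this interval we set $h_{K,N}\coloneqq\frs^n$ and $v_{K,N}(r)\coloneqq\int_0^rh_{K,N}\,\d s$.

\subsection{Variable Ricci bounds}
Suppose first that $k$ is continuous. For a geodesic $\gamma$ of length $\ell>0$, let $u_\gamma\in C^2([0,\ell])$ solve
\[
u_\gamma''+\frac{k\circ\hat\gamma}{n}\,u_\gamma=0,\qquad u_\gamma(0)=0,\quad u_\gamma'(0)=1.
\]
For $t\in(0,1)$ set
\[
J_t(\gamma)\coloneqq t\left(\frac{u_\gamma(t\ell)}{u_\gamma(\ell)}\right)^n\quad\text{if }u_\gamma>0\text{ on }(0,\ell],\qquad J_t(\gamma)\coloneqq\infty\quad\text{otherwise},
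\]
and $J_t\coloneqq t^N$ on constant geodesics. This is the $N$-th power of the distortion coefficient $\tau^{(t)}_{k_\gamma,N}(\ell)$. By continuous dependence and Sturm comparison for linear ODEs, $J_t\colon{\rm Geo}(\X)\to(0,\infty]$ is continuous, and it is non-decreasing in $k$; see \cite[Sec.\ 3]{Ket17}. For admissible $k$, one defines $J_t$ as the increasing limit of the coefficients of continuous functions $k_j\uparrow k$.

We use the $\CD(k,N)$ condition of \cite{Ket17} in the following weakened form, obtained by discarding one non-negative term from the definition. Any two boundedly supported probability measures $\mu_0=\varrho_0\mm$ and $\mu_1=\varrho_1\mm$ are joined by an optimal geodesic plan $\ppi$ such that $(\e_t)_\sharp\ppi=\varrho_t\mm$ and
\begin{equation}\label{eq:CD}
\int\varrho_t^{1-\frac1N}\,\d\mm\ge\int\left(\frac{J_t(\gamma)}{\varrho_1(\gamma_1)}\right)^{\frac1N}\d\ppi(\gamma),\qquad\forall\,t\in(0,1).
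\end{equation}
We also use that $\CD(k,N)$ spaces are proper and geodesic \cite[Sec.\ 5]{Ket17}.

\begin{remark}[Reduction to continuous bounds]\label{rem:continuous}
Let $\kappa_j\coloneqq(K-k_j)^+$. Since $K-\kappa_j\le k_j$, a $\CD(k,N)$ space is also $\CD(K-\kappa_j,N)$. For bounded $E$, properness and dominated convergence give $\int_E\kappa_j^p\,\d\mm\to\rho_p^k(E,K)$. Hence, to prove an estimate in terms of the deficit of a bounded set, we may assume that
\begin{equation}\label{eq:kappa}
k=K-\kappa,\qquad\text{with }\kappa\colon\X\to[0,\infty)\text{ continuous}.
\end{equation}
\end{remark}

\subsection{Non-branching and uniqueness of geodesics}
A set of geodesics is \emph{non-branching} if no two distinct elements agree on an interval $[0,t]$ with $t>0$. The space is \emph{essentially non-branching} if every optimal geodesic plan between absolutely continuous measures in $\mathcal P_2(\X)$ is concentrated on a non-branching set. This hypothesis enters only through the next result.

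\begin{theorem}[{Kell \cite[Thm.\ 5.8, Cor.\ 5.9]{Kell}}]\label{thm:Kell}
Let $(\X,\sfd,\mm)$ be proper, geodesic and essentially non-branching. Suppose that for every ball $B$ there is $f_B\colon(0,1)\to(0,\infty)$ with $f_B(t)\to1$ as $t\uparrow1$ and
\begin{equation}\label{eq:nondeg}
\mm(M_t(x,A))\ge f_B(t)\,\mm(A),\qquad\forall\,x\in B,\ A\subset B\text{ Borel},\ t\in(0,1).
\end{equation}
Then any $\mu_0,\mu_1\in\mathcal P_2(\X)$ with $\mu_0\ll\mm$ are joined by a unique optimal geodesic plan. In particular, for every $x\in\X$, $\mm$-a.e.\ point is joined to $x$ by a unique geodesic.
\end{theorem}

The last assertion is the case $\mu_1=\delta_x$, in which every measurable selection of geodesics gives an optimal plan.

\begin{remark}
The definition printed in \cite{CNR} allows arbitrary marginals, and so it forces ${\rm Geo}(\X)$ itself to be non-branching. Under that stronger hypothesis Kell's theorem is not needed (cf.\ \cite{vR}). Indeed, \eqref{eq:nondeg} with $A=B_R(x)$ and $t\uparrow1$ shows that almost every $y\ne x$ is interior to a geodesic issuing from $x$, and a second geodesic from $y$ to $x$ would create branching.
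\end{remark}

\section{Contraction under variable Ricci curvature bounds}
In this section $(\X,\sfd,\mm)$ is a $\CD(k,N)$ space with $k$ continuous, $x\in\X$ and $t\in(0,1)$. We start with the usual proof of the Brunn-Minkowski inequality, run with a non-uniform marginal.

\begin{lemma}\label{lem:BM}
Let $A\subset\X$ be compact and let $w\colon A\to(0,\infty)$ be continuous, with $w(\gamma_1)\le J_t(\gamma)$ for every geodesic $\gamma$ from $x$ to $A$. Then $\int_Aw\,\d\mm\le\mm(M_t(x,A))$.
\end{lemma}
\begin{proof}
We may assume that $Z\coloneqq\int_Aw\,\d\mm>0$. Let $G_j$ be the set of geodesics from the closed ball $\bar B_{1/j}(x)$ to $A$, which is compact by Arzel\`a-Ascoli. Apply \eqref{eq:CD} with $\mu_0$ uniform on this ball and $\varrho_1=w\chi_A/Z$. Since $\varrho_t\mm$ is a probability measure concentrated on $\e_t(G_j)$, H\"older's inequality bounds the left-hand side by $\mm(\e_t(G_j))^{1/N}$. Therefore
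\[
\mm(\e_t(G_j))\ge Z\min_{\gamma\in G_j}\frac{J_t(\gamma)}{w(\gamma_1)}.
\]
As $j\to\infty$, the compact sets $G_j$ decrease to the set of geodesics from $x$ to $A$. Hence $\e_t(G_j)$ decreases to $M_t(x,A)$ and, by continuity, the limit of the minimum is at least $1$.
\end{proof}

\begin{proposition}\label{prop:MCP}
Assume also that the space is essentially non-branching. Then for $\mm$-a.e.\ $y$ there is a unique geodesic $\gamma^y$ from $x$ to $y$, and
\begin{equation}\label{eq:MCP}
\int F(\gamma_t^y)\,J_t(\gamma^y)\,\d\mm(y)\le\int F\,\d\mm,\qquad\forall\,F\colon\X\to[0,\infty]\text{ Borel}.
\end{equation}
In particular, $J_t(\gamma^y)<\infty$ for $\mm$-a.e.\ $y$.
\end{proposition}
\begin{proof}
Let $B$ be a ball of radius $R$. Geodesics with endpoints in $B$ have length at most $2R$ and stay in a compact set, on which $k\ge-nb^2$ for some $b>0$. Along them
\[
J_t\ge f_B(t)\coloneqq t\left(\frac{\sinh(2tbR)}{\sinh(2bR)}\right)^n.
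\]
Lemma \ref{lem:BM} with $w\equiv f_B(t)$ and inner regularity give \eqref{eq:nondeg}. By Theorem \ref{thm:Kell}, $\gamma^y$ is unique for $y$ in a Borel set $Y$ of full measure. By Arzel\`a-Ascoli, $y\mapsto\gamma^y$ is continuous on $Y$.

It suffices to prove \eqref{eq:MCP} for $F=\chi_E$. If $A\subset\{y\in Y:\gamma^y_t\in E\}$ is compact, then $M_t(x,A)\subset E$, so Lemma \ref{lem:BM} gives $\int_A\min\{J_t(\gamma^y),j\}\,\d\mm(y)\le\mm(E)$ for every $j\ge1$. Now take the supremum over $A$ and $j$. The last claim follows by choosing for $E$ the balls centered at $x$.
\end{proof}

\section{One-dimensional comparison estimate}
Set $c\coloneqq1$ if $K=0$ and $c\coloneqq\frs$ if $K\ne0$. In both cases $c''+\frac Knc=0$. With $\bar c(t)\coloneqq\max_{[0,t]}c$, define
\begin{equation}\label{eq:a}
\beta\coloneqq\left(\frac n{q(q-n)}\right)^{\frac{p-1}q},\qquad a(\ell)\coloneqq\beta\,c(\ell)^{\frac nq}\int_0^\ell\bar c^{\,2-\frac nq}\,c^{-2}\,\d t,\qquad\ell\in(0,\pi_K).
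\end{equation}
The integral converges because $n<q$. For $K=0$ we simply have $a(\ell)=\beta\ell$.

\begin{proposition}\label{prop:ODE}
Let $0<\ell<\pi_K$, let $\kappa\colon[0,\ell]\to[0,\infty)$ be continuous and let $u$ solve
\begin{equation}\label{eq:Jacobi}
u''+\frac{K-\kappa}n\,u=0,\qquad u(0)=0,\quad u'(0)=1.
\end{equation}
Then $u\ge\frs$ on $[0,\ell]$ and
\begin{equation}\label{eq:ODE}
u(\ell)^{\frac nq}\le\frs(\ell)^{\frac nq}+a(\ell)\,D^{\frac1q},\qquad\text{where }D\coloneqq\int_0^\ell\kappa^pu^n\,\d t.
\end{equation}
\end{proposition}
\begin{proof}
As long as $u$ is positive, $(u'\frs-u\frs')'=\kappa u\frs/n\ge0$, so $u/\frs$ is non-decreasing, with limit $1$ at zero. Hence $u\ge\frs$ on all of $[0,\ell]$. For \eqref{eq:ODE} we may assume $p>1$, since the case $p=1$ follows by letting $p\downarrow1$.

Put $U\coloneqq u/c$, $S\coloneqq\frs/c$ and $W\coloneqq u'c-uc'$. Then $U\ge S$, $U(0^+)=S(0^+)$, $W(0)=c(0)\ge0$ and
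\[
W'=\frac{\kappa uc}n\ge0,\qquad U'=\frac W{c^2}\ge0,\qquad S'=\frac{W(0)}{c^2}.
\]
Using $q/p=2-1/p$, $W=c^2U'$ and $u=cU$, we write
\[
\big(W^{\frac qp}\big)'=\frac q{pn}\,\kappa uc\,(c^2U')^{1-\frac1p}=\frac q{pn}\,c^{\frac{2q-n}p}\,(\kappa^pu^n)^{\frac1p}\Big(U^{\frac{p-n}{p-1}}U'\Big)^{1-\frac1p}.
\]
The expression in the last bracket is the derivative of $\frac{p-1}{q-n}U^{\frac{q-n}{p-1}}$. So H\"older's inequality on $[0,t]$ gives, at every $t\in(0,\ell]$,
\[
W^{\frac qp}\le W(0)^{\frac qp}+\frac q{pn}\left(\frac{p-1}{q-n}\right)^{1-\frac1p}\bar c^{\,\frac{2q-n}p}\,D^{\frac1p}\,U^{\frac{q-n}p}.
\]
As $(p-1)^{1-1/p}\le p$, the numerical factor is at most $\frac qn(q-n)^{1/p-1}=(q\beta/n)^{q/p}$. Raising to the power $p/q\le1$, which is subadditive, we get
\[
W-W(0)\le\frac qn\,\beta\,\bar c^{\,2-\frac nq}\,D^{\frac1q}\,U^{1-\frac nq}.
\]
Since $U\ge S$ and $n<q$, it follows that
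\[
\big(U^{\frac nq}-S^{\frac nq}\big)'=\frac n{qc^2}\Big(U^{\frac nq-1}W-S^{\frac nq-1}W(0)\Big)\le\frac n{qc^2}\,U^{\frac nq-1}\big(W-W(0)\big)\le\beta\,\bar c^{\,2-\frac nq}\,c^{-2}\,D^{\frac1q}.
\]
Integrate over $(0,\ell)$ and multiply by $c(\ell)^{n/q}$.
\end{proof}

\section{Bishop-Gromov comparison}\label{sec:BG}
\subsection{Integration along geodesics}
Let $(\X,\sfd,\mm)$ be an essentially non-branching $\CD(k,N)$ space satisfying \eqref{eq:kappa}, and fix $x\in\X$. By Proposition \ref{prop:MCP}, for $\mm$-a.e.\ $y\ne x$ the function $u_y\coloneqq u_{\gamma^y}$ is well defined and positive on $(0,\sfd_x(y)]$. It solves \eqref{eq:Jacobi} with $\kappa\circ\hat\gamma^y$ in place of $\kappa$. We consider the Borel functions
\[
H(y)\coloneqq u_y(\sfd_x(y))^n,\qquad D(y)\coloneqq\int_0^{\sfd_x(y)}\kappa(\hat\gamma^y_s)^p\,u_y(s)^n\,\d s.
\]

\begin{lemma}\label{lem:segment}
Let $T$ be star-shaped at $x$, let $0<r<\pi_K$ and $R\ge r$, and set $A\coloneqq T\cap B_R(x)\setminus B_r(x)$. For all bounded Borel functions $f\ge0$ on $[0,r)$ and $g\ge0$ on $[r,R)$,
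\begin{align}
\int_0^rf\,h_{K,N}\,\d s\,\int_A\frac{g(\sfd_x)}H\,\d\mm&\le\int_r^Rg\,\d s\,\int_{T\cap B_r(x)}f(\sfd_x)\,\d\mm,\label{eq:volume}\\
\int_Ag(\sfd_x)\frac DH\,\d\mm&\le\rho_p^k(T,K)\int_r^Rg\,\d s.\label{eq:deficit}
\end{align}
\end{lemma}
\begin{proof}
Extend $g$ by zero. Given a Borel function $\varphi\ge0$ on $\X$, apply \eqref{eq:MCP} to $F=\chi_T\,\varphi\,g(\sfd_x/t)\,\sfd_x/t^2$. For a.e.\ $y\in A$ the geodesic $\gamma^y$ is unique, and hence contained in $T$. Writing $\ell=\sfd_x(y)$, we obtain
\[
\int_A\frac{g(\ell)}{H(y)}\,\varphi(\gamma_t^y)\,u_y(t\ell)^n\,\ell\,\d\mm(y)\le\int_T\varphi\;g\Big(\frac{\sfd_x}t\Big)\frac{\sfd_x}{t^2}\,\d\mm.
\]
Integrate in $t\in(0,1)$, substituting $s=t\ell$ on the left and $s=\sfd_x/t$ on the right:
\[
\int_A\frac{g(\ell)}{H(y)}\int_0^\ell\varphi(\hat\gamma^y_s)\,u_y(s)^n\,\d s\,\d\mm(y)\le\int_r^Rg\,\d s\int_T\varphi\,\d\mm.
\]
The choice $\varphi=\kappa^p$ is \eqref{eq:deficit}. The choice $\varphi=f(\sfd_x)\chi_{B_r(x)}$ gives \eqref{eq:volume}, because $\ell\ge r$ and $u_y\ge\frs$ on $[0,r]$.
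\end{proof}

\subsection{Proof of Bishop-Gromov comparison}
With $a$ as in \eqref{eq:a}, we define
\begin{equation}\label{eq:C}
C_{K,N,p}(R)\coloneqq\left(\frac1{v_{K,N}(R)}\int_0^Ra^q\,\d s\right)^{\frac1q}.
\end{equation}
From now on we write $h=h_{K,N}$ and $v=v_{K,N}$.

\begin{proof}[Proof of Theorem \ref{thm:BG}]
Replacing $T$ by the star-shaped set $T\cap B_R(x)$ and using Remark \ref{rem:continuous}, we may assume that $T\subset B_R(x)$ and that \eqref{eq:kappa} holds. Let $V\coloneqq\mm(T\cap B_r(x))$ and $A\coloneqq T\setminus B_r(x)$. Dividing \eqref{eq:ODE} by its left-hand side, we have
\begin{equation}\label{eq:pointwise}
1\le\left(\frac{h(\sfd_x)}H\right)^{\frac1q}+a(\sfd_x)\left(\frac DH\right)^{\frac1q}\qquad\mm\text{-a.e.\ on }A.
\end{equation}
Extend the two summands to $T\cap B_r(x)$ by $1$ and $0$ respectively. Minkowski's inequality in $L^q(T,\mm)$, followed by \eqref{eq:volume} with $f=1$, $g=h$ and by \eqref{eq:deficit} with $g=a^q$, gives
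\begin{align*}
\mm(T)^{\frac1q}&\le\left(V+\int_A\frac{h(\sfd_x)}H\,\d\mm\right)^{\frac1q}+\left(\int_Aa(\sfd_x)^q\frac DH\,\d\mm\right)^{\frac1q}\\
&\le\left(V+\frac{v(R)-v(r)}{v(r)}\,V\right)^{\frac1q}+\left(\rho_p^k(T,K)\int_0^Ra^q\,\d s\right)^{\frac1q}.
\end{align*}
Division by $v(R)^{1/q}$ yields \eqref{eq:BG}. Taking $T=B_R(x)$ and letting $r\downarrow0$, so that $v(r)\sim r^N/N$, we get \eqref{eq:Bishop}.

It remains to check the properties of the constant. By definition, $C_{K,N,p}(R)^q$ is the average of $a^q/h$ on $(0,R)$ with respect to $h\,\d s$. By \eqref{eq:a}, $a^q/h$ is positive and non-decreasing, and hence so is its average. If $K<0$, then $a/h^{1/q}\le\beta\int_0^\infty\frs^{-n/q}\,\d t<\infty$. If $K=0$, then $a(s)=\beta s$ and $v(R)=R^N/N$, which gives \eqref{eq:C0}.
\end{proof}

\begin{remark}\label{rem:constant}
Let $K\ne0$. Multiplying $\frs$ by a constant does not change $a$, and it multiplies both sides of \eqref{eq:BG} by the same factor. So we may adopt the normalization of \cite{CNR}, in which $\max\frs=1$ when $K>0$. The constant of \cite[Sec.\ 5.2]{CNR} has the form $\beta\int_0^R\zeta\,\d t$, where
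\[
\zeta=h\,(t/v)^{1+\frac1q}\quad\text{for }t\le\frac{\pi_K}2,\qquad\zeta\ge\frs^{-2}\left(\frac{\pi_Kh}{2v}\right)^{\frac1q}\quad\text{for }t>\frac{\pi_K}2.
\]
On the other hand, Minkowski's integral inequality gives
\[
C_{K,N,p}(R)\le\beta\int_0^R\bar c^{\,2-\frac nq}\,\frs^{-2}\left(\frac{v(R)-v(t)}{v(R)}\right)^{\frac1q}\d t.
\]
This integrand is at most $\zeta$. For $t\le\pi_K/2$, it is at most $h^{-1/q}$ and $v(t)\le th(t)$. For $t>\pi_K/2$, we have $\bar c=1$, $v(R)\ge v(t)$ and $v(R)-v(t)\le\pi_Kh(t)/2$.
\end{remark}

\begin{remark}\label{rem:p}
If $N/2<p<1$, no finite constant works in \eqref{eq:BG}. Let $u$ be the mollification at scale $\delta$ of $t+(t-1)^+$. The half-line with the measure $u^n\,\d t$ is $\CD(k,N)$ for $k=-nu''/u$, and its deficit from $K=0$ is $O(\delta^{1-p})$. However, for $x=0$, $T=[0,\infty)$, $r=1$ and $R=2$, the left-hand side of \eqref{eq:BG} has a positive limit as $\delta\downarrow0$.
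\end{remark}

\section{Myers' diameter estimate}
In this section $N\ge2$, so that $n\ge1$ and $p>1$. By scaling the distance we may assume $K=n$, hence $\frs=\sin$ and $\pi_K=\pi$. We extend $h$ by zero beyond $\pi$, write $\rho(E)\coloneqq\rho_p^k(E,n)$, and let $C$ denote constants depending only on $N$ and $p$.

\subsection{Volume of large annuli}
We need a substitute for \eqref{eq:ODE} which remains valid past $\pi$.

\begin{lemma}\label{lem:long}
Let $0<\ell\le6$, let $\kappa\ge0$ be continuous, and suppose that the solution of \eqref{eq:Jacobi} is positive on $(0,\ell]$. Then $u(\ell)^n\le h(\ell)+C(D^{1/p}+D)$, where $D=\int_0^\ell\kappa^pu^n\,\d t$.
\end{lemma}
\begin{proof}
Let $\eta\coloneqq D^{1/p}$, $M\coloneqq\max\{1,\max u\}$ and $\Phi\coloneqq|u'|^{1-1/p}u'$. Since $u''\le\kappa u/n$,
\[
\Phi'\le C\,(\kappa^pu^n)^{\frac1p}\Big(u^{\frac{p-n}{p-1}}|u'|\Big)^{1-\frac1p}.
\]
As in Proposition \ref{prop:ODE}, H\"older's inequality gives
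\begin{equation}\label{eq:Phi}
\Phi(t_2)-\Phi(t_1)\le C\eta M^{\frac{q-n}p}
\end{equation}
if $u$ is monotone on $[t_1,t_2]$. After doubling $C$, this holds for all $t_1\le t_2$: the part of the interval between the first and the last zero of $u'$ does not contribute to the left-hand side. Taking $t_1=0$ and using $M\le6\max u'$, we find $M^{q/p}\le C(1+\eta M^{(q-n)/p})$, whence $M^n\le C(1+D)$. This proves the lemma unless $\eta$ is smaller than a constant of our choice, which we now assume. In particular $M\le C$.

On $I\coloneqq[0,\min\{\ell,\pi\}]$ we have $\sin\le u\le C$. Since $\frac{p-n}{p-1}>-1$,
\[
\int_I\kappa u\,\d t\le\eta\left(\int_Iu^{\frac{p-n}{p-1}}\,\d t\right)^{1-\frac1p}\le C\eta.
\]
The formula $u(t)=\sin t+\frac1n\int_0^t\sin(t-s)\kappa(s)u(s)\,\d s$ then shows that $|u-\sin|+|u'-\cos|\le C\eta$ on $I$. If $\ell\le\pi$, we conclude because $n\ge1$. If $\ell>\pi$ and $\eta$ is small, then $u'(\pi)\le-1/2$, and \eqref{eq:Phi} keeps $u'$ negative on $[\pi,\ell]$. Thus $u(\ell)^n\le u(\pi)^n\le C\eta$.
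\end{proof}

For $\eps\in(0,1]$ we have $D^{1/p}+D\le\eps+2\eps^{1-p}D$. So, under \eqref{eq:kappa}, the lemma gives
\[
1\le\frac{h(\sfd_x)+C\eps}H+C\eps^{1-p}\frac DH\qquad\mm\text{-a.e.\ on }B_6(x)\setminus\{x\}.
\]
Integrating with Lemma \ref{lem:segment}, we obtain for every $x\in\X$ and $r\in[1,2]$
\begin{equation}\label{eq:annulus}
\mm\big(B_6(x)\setminus B_r(x)\big)\le\left(\frac{v(\pi)-v(r)}{v(r)}+C\eps\right)\mm(B_r(x))+C\eps^{1-p}\rho(B_6(x)).
\end{equation}
By Remark \ref{rem:continuous}, this holds for every admissible $k$.

\subsection{Proof of diameter estimate}
The selection of a good Voronoi cell below is Aubry's idea \cite{Aubry}, also used in \cite{CNR}. The comparison of two disjoint balls comes from the volume proof of the maximal diameter theorem \cite{Shiohama}.

\begin{proof}[Proof of Theorem \ref{thm:Myers}]
Let $\eps_0=\eps_0(N,p)$ be small and let $\eps\in(0,\eps_0]$ satisfy $\rho(\X)\le\eps^p\mm(\X)$, which is automatic if $\mm(\X)=\infty$. It suffices to show that ${\rm diam}(\X)\le\pi+C\eps$, for then $\X$ is compact and has finite measure.

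\noindent\textsc{Step 1: A good cell}. Let $x_1,x_2,\dots$ be a maximal family with mutual distances at least $20$. It is locally finite by properness. Let $T_i$ be the set of points $y$ for which $i$ is the least index minimizing $\sfd(y,x_i)$. These sets form a Borel partition of $\X$, with $B_{10}(x_i)\subset T_i\subset B_{20}(x_i)$. Each $T_i$ is star-shaped at $x_i$, since $\sfd_{x_j}-\sfd_{x_i}$ does not decrease when we move along a geodesic towards $x_i$. At least one cell $T=T_i$, with center $x=x_i$, satisfies $\rho(T)\le\eps^p\mm(T)$.

Let $z\in\bar B_4(x)$, so that $B_1(x)\subset B_6(z)\subset T$. The deficit from $0$ is at most $\rho$. Hence two applications of Theorem \ref{thm:BG} with $K=0$ give
\[
\mm(T)\le C\big(\mm(B_1(x))+\rho(T)\big),\qquad\mm(B_1(x))\le\mm(B_6(z))\le C\big(\mm(B_1(z))+\rho(T)\big).
\]
If $\eps_0$ is small, we deduce that $\mm(T)\le C\mm(B_1(z))$, and so
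\begin{equation}\label{eq:small}
\rho(T)\le C\eps^p\,\mm(B_1(z)),\qquad\forall\,z\in\bar B_4(x).
\end{equation}

\noindent\textsc{Step 2: Two disjoint balls}. Suppose that $y,z\in\bar B_4(x)$ and $\sfd(y,z)=2r\in(\pi,4]$. Label them so that $\mm(B_r(y))\le\mm(B_r(z))$. We have $B_r(z)\subset B_6(y)\setminus B_r(y)$ and $B_6(y)\subset T$. Apply \eqref{eq:annulus} at $y$, use \eqref{eq:small} and divide by $\mm(B_r(z))$ to get
\[
1\le\frac{v(\pi)-v(r)}{v(r)}+C\eps.
\]
Since $v(\pi)=2v(\pi/2)$, this implies $v(r)-v(\pi/2)\le C\eps$. As $v'\ge(\sin2)^n$ on $[\pi/2,2]$, we conclude that $\sfd(y,z)\le\pi+C\eps$.

For small $\eps_0$ this bound is less than $4$, so no two points of $\bar B_4(x)$ are at distance $4$. Since $\X$ is geodesic, it follows first that $\X=B_4(x)$, and then that all distances in $\X$ are less than $4$. The bound $\sfd(y,z)\le\pi+C\eps$ therefore holds for all $y,z\in\X$.
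\end{proof}

\section{Cheng's comparison principle}\label{sec:Cheng}
\subsection{The model eigenfunction}
The number $\lambda=\lambda_\alpha(K,N,R)>0$ is the infimum of $\int_0^R|\phi'|^\alpha h\,\d t/\int_0^R|\phi|^\alpha h\,\d t$ over non-zero locally absolutely continuous $\phi\in L^\alpha(h\,\d t)$ with $\phi(R^-)=0$. It is classical that the infimum is attained at a decreasing function $\phi\in C^1([0,R])$, positive on $[0,R)$, such that
\begin{equation}\label{eq:EL}
h(t)\,|\phi'(t)|^{\alpha-1}=\lambda\int_0^t\phi^{\alpha-1}h\,\d s.
\end{equation}
(The direct method gives a non-negative minimizer. Its Euler-Lagrange equation, with the endpoint $0$ free, gives $\phi'\le0$ and \eqref{eq:EL}. Monotonicity and integrability imply $\phi=O(t^{-N/\alpha})$, and inserting such a bound in \eqref{eq:EL} finitely many times shows that $\phi$ is bounded.)

\begin{lemma}\label{lem:sign}
There is $r\in(0,R)$ such that $\Psi\coloneqq|\phi'|^\alpha-\lambda\phi^\alpha$ is negative on $[0,r)$ and positive on $(r,R]$.
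\end{lemma}
\begin{proof}
By \eqref{eq:EL}, the function $w\coloneqq|\phi'/\phi|^{\alpha-1}$ is positive on $(0,R)$, it satisfies $w(0^+)=0$ and $w(R^-)=\infty$, and
\[
w'=\lambda-(\log h)'\,w+(\alpha-1)\,w^{\frac\alpha{\alpha-1}}.
\]
At a critical point $w''=-(\log h)''w=nw/\frs^2>0$, so every critical point is a strict local minimum. As $w(0^+)=0<w$, such a point would be preceded by a local maximum, which is impossible. Hence $w$ increases strictly from $0$ to $\infty$, and the claim follows.
\end{proof}

\subsection{Proof of Cheng's comparison principle}
\begin{proof}[Proof of Theorem \ref{thm:Cheng}]
Here $C$ depends only on $K,N,p,\alpha,R$. With $r$ as in Lemma \ref{lem:sign}, set
\[
A\coloneqq B\setminus B_r(x),\qquad P\coloneqq\int_A\Psi(\sfd_x)\,\d\mm,\qquad Q\coloneqq\int_{B_r(x)}|\Psi|(\sfd_x)\,\d\mm.
\]
Since $\phi$ is a minimizer, $\int_0^r|\Psi|h\,\d s=\int_r^R\Psi h\,\d s>0$. Assuming \eqref{eq:kappa}, take the norm of \eqref{eq:pointwise} in $L^q(A,\Psi(\sfd_x)\mm)$. Then use \eqref{eq:volume} with $f=|\Psi|$, $g=\Psi h$ and \eqref{eq:deficit} with $g=\Psi a^q$. The result is
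\[
P^{\frac1q}\le Q^{\frac1q}+C\rho_p^k(B,K)^{\frac1q},
\]
and it extends to admissible $k$ by Remark \ref{rem:continuous}.

For small $\delta>0$, the Lipschitz function $(\phi-\delta)^+\circ\sfd_x$, extended by zero outside $B$, is a competitor for $\lambda_\alpha(B)$. Its slope on $B$, and hence its minimal weak upper gradient, is at most $|\phi'|\circ\sfd_x$. Letting $\delta\downarrow0$, and then using the convexity of $s\mapsto s^q$ and $P\le C\mm(B)$, we find
\[
\big(\lambda_\alpha(B)-\lambda\big)\int_B\phi(\sfd_x)^\alpha\,\d\mm\le P-Q\le qP^{1-\frac1q}\big(P^{\frac1q}-Q^{\frac1q}\big)\le C\mm(B)\left(\frac{\rho_p^k(B,K)}{\mm(B)}\right)^{\frac1q}.
\]
Finally, if $\eps$ is small, Theorem \ref{thm:BG} gives $\mm(B)\le C\mm(B_{R/2}(x))\le C\int_B\phi(\sfd_x)^\alpha\,\d\mm$, which completes the proof.
\end{proof}

\end{document}
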